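# Optimal multilevel diagonal scaling for hypersingular integral equations on anisotropic meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feischl, Führer, Praetorius and Stephan proved that local multilevel diagonal scaling is an optimal preconditioner for the hypersingular operator on shape-regular meshes generated by bisection. We remove both restrictions. We give an explicit multilevel diagonal preconditioner with bounded condition number and linear cost on every mesh that satisfies the maximum angle condition and whose cells have area comparable to that of their vertex patches. Aspect ratios are arbitrary, and no mesh hierarchy is needed. On quadrilateral meshes the condition number and the cost per unknown are also independent of the polynomial degree. This covers $hp$ boundary elements on geometric edge and corner meshes. We also prove that the original preconditioner is optimal for a much larger class of nested meshes.

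## 1. Introduction

### Previous results

Feischl, Führer, Praetorius and Stephan [FFPS, Theorem 1] study the hypersingular operator on polygonal curves, polyhedral surfaces and screens. For piecewise linears on meshes generated by bisection, they prove that local multilevel diagonal scaling gives a uniformly bounded condition number. This extended work of Ainsworth and McLean [AM]. The strongest later results known to us are the following.

- Führer, Melenk, Praetorius and Rieder [FMPR] and Karkulik, Melenk and Rieder [KMR] obtain bounds independent of the degree $p$. They add vertex patch solves, which cost $O(p^4)$ operations per cell.
- Faustmann, Melenk and Parvizi [FMP] and Borthagaray, Nochetto, Wu and Xu [BNWX] treat the fractional Laplacian on bisection meshes, the latter uniformly in the order. Faustmann, Hilbert, Miraçi and Praetorius [FHMP] recently proved $h$- and $p$-robust multigrid contraction on such meshes.
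- Stevenson and van Venetië [SV] need no hierarchy, but must apply a discretized operator of opposite order.

All these results assume shape-regular cells. On polyhedra and screens, however, solutions have edge singularities. The meshes that give optimal algebraic or exponential convergence have unbounded aspect ratios [vPS, HMS].

For anisotropic meshes, Graham and McLean [GM] analyze plain diagonal scaling, whose condition number still grows under refinement. Tensor product splittings [GO] apply to structured grids. We know of no uniformly optimal preconditioner for the hypersingular operator on unstructured anisotropic meshes, or for its $hp$ discretization on anisotropic geometric meshes.

### New results

- **Theorem 1** gives an optimal preconditioner of linear cost without shape regularity and without a mesh hierarchy.
- **Theorem 2** extends it to higher degree. On quadrilateral meshes it is robust in the mesh size, the aspect ratio and $p$ simultaneously, and costs $O(p^2)$ per cell.
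- **Theorem 3** proves that the preconditioner of [FFPS] itself is optimal for every shape-regular nested refinement with bounded size reduction per step, and for a class of anisotropic refinements. It contains [FFPS, Theorem 1].

The main new tool is a Poincaré inequality for nodal values on anisotropic meshes (Lemma 6).

We use several known ideas. The preconditioner is of BPX type [BPX], and K-functionals are standard in multilevel theory [BY]. Auxiliary Cartesian grids and octrees appear in [X, GWX] for second-order problems on shape-regular meshes. The maximum angle condition is classical [BA], and averaging along long edges is inspired by anisotropic Scott–Zhang operators [Ap]. Theorem 2 extends the equivalence between finite and spectral elements [Ca] to fractional norms.

## 2. Setting and results

### The surface and the energy

Let $d\in\{2,3\}$ and $n=d-1$. Let $\Gamma\subset\mathbb R^d$ be a compact connected $n$-dimensional Lipschitz manifold, with or without boundary. Thus each point has a neighbourhood in $\Gamma$ that is bi-Lipschitz to a ball or a half-ball. We scale so that $\operatorname{diam}\Gamma=1$.

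Write $B(x,r)=\{y\in\Gamma:|y-x|\le r\}$. The surface measure of $U$ is $|U|$, the $L^2(U)$ norm is $\|\cdot\|_U$, and $\|\cdot\|=\|\cdot\|_\Gamma$.

Let $\mathrm{Lip}_0$ be the space of Lipschitz functions vanishing on $\partial\Gamma$, and let $H^1_0$ be its closure in $H^1(\Gamma)$. Fix $0<s<1$, and let $\|\cdot\|_s$ be the norm of $[L^2,H_0^1]_{s,2}$. Let $a$ be a symmetric bilinear form on this space with
$$a(v,v)\simeq\|v\|_s^2 .$$
For $s=1/2$ this includes both forms of [FFPS]: the stabilized hypersingular form on a closed surface, and the hypersingular form on $\widetilde H^{1/2}$ of a screen [McL]. It also includes the integral fractional Laplacian on a polygon.

Constants in $\lesssim$ and $\simeq$ depend only on $\Gamma$, $s$, $a$, and on the parameters $\kappa$, $M$, $q$ below where these occur.

### Meshes

A mesh $\mathcal T$ is a finite cover of $\Gamma$ by cells $K=F_K(K^\circ)$. Here $K^\circ$ is a closed segment if $n=1$, and a closed planar triangle or parallelogram if $n=2$. The map $F_K$ is bi-Lipschitz. For flat cells one takes $K^\circ=K$ and $F_K=\mathrm{id}$.

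Distinct cells meet in a common vertex, in a common edge, or not at all. The two parametrizations of a common edge differ by an affine map. If $n=2$, then $\partial\Gamma$ is a union of edges. If $n=1$, "edge" means "cell".

Let $\mathcal N$ be the set of all vertices (nodes), and $N=\#\mathcal N$. For $z\in\mathcal N$ let $\omega_z$ be the union of the cells containing $z$. Put
$$m_z=|\omega_z|,\qquad m(P)=\sum_{z\in P}m_z,\qquad \delta_z=\min\{|y-z|: yz\text{ is an edge}\}.$$

We call $\mathcal T$ **$\kappa$-admissible**, for $\kappa\ge1$, if:

- **(M1)** all $F_K$ and $F_K^{-1}$ are $\kappa$-Lipschitz;
- **(M2)** if $n=2$, all angles of all $K^\circ$ are at most $\pi-1/\kappa$;
- **(M3)** $|\omega_z|\le\kappa|K|$ whenever $z$ is a vertex of $K$.

All meshes in [FFPS] are uniformly admissible. So are the usual anisotropic meshes, as the following construction shows.

Triangulate a polyhedral surface, cut each triangle into three convex quadrilaterals, and parametrize these bilinearly over $[0,1]^2$. Take a symmetric partition of $[0,1]$ whose adjacent intervals have length ratio at most $\rho$, and map its tensor square to each quadrilateral. Cells may also be cut along diagonals. Then $\kappa$ depends only on $\rho$ and the initial triangulation. This includes algebraic and geometric grading towards all edges and corners.

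Let $S^q(\mathcal T)$ consist of the continuous functions $v$ for which each $v\circ F_K$ is a polynomial of degree at most $q$. On parallelograms this means degree at most $q$ in each side direction. Let $V^q=S^q\cap\mathrm{Lip}_0$. Denote by $\eta_z\in S^1$ the hat functions, and by $If=\sum_zf(z)\eta_z$ the nodal interpolant.

### The preconditioner

For an index $i=(k,x)$ with $k\in\mathbb N_0$ and $x\in2^{-k}\mathbb Z^d$, define
$$t_i=2^{-k},\qquad \Phi_i(y)=\prod_{\nu=1}^d\bigl(1-2^k|y_\nu-x_\nu|\bigr)_+,\qquad P_i=\{z\in\mathcal N:\Phi_i(z)>0\}.$$
The $\Phi_i$ are the hat functions of the dyadic grids of the ambient space. Call $i$ *active* if $\#P_i\ge2$.

Let $\boldsymbol\phi_i=(\Phi_i(z))_{z\in\mathcal N\setminus\partial\Gamma}$, and let $\mathbf e_z$ be the unit vectors. Set
$$
\mathbf G(\mathcal T)=\sum_{z\in\mathcal N\setminus\partial\Gamma}\frac{\delta_z^{2s}}{m_z}\,\mathbf e_z\mathbf e_z^{\mathsf T}
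+\sum_{\substack{i\text{ active}\\ P_i\cap\partial\Gamma=\emptyset}}\frac{t_i^{2s}}{m(P_i)}\,\boldsymbol\phi_i\boldsymbol\phi_i^{\mathsf T}.
$$

**Theorem 1.** *Let $\mathcal T$ be $\kappa$-admissible, and let $\mathbf A$ be the Galerkin matrix of $a$ in the hat basis of $V^1(\mathcal T)$. Then $\mathbf G=\mathbf G(\mathcal T)$ is symmetric positive definite and*
$$c\le\lambda_{\min}(\mathbf G\mathbf A)\le\lambda_{\max}(\mathbf G\mathbf A)\le C .$$
*There are at most $CN$ active indices. The matrix $\mathbf G$ can be stored in $CN$ numbers and applied in $CN$ operations. The constants $c,C>0$ depend only on $\Gamma,s,a,\kappa$.*

**Theorem 2.** *Let $\mathcal T$ be $\kappa$-admissible and $p\ge1$.*

*(a) Suppose that $\mathcal T$ contains no triangles. Let $\mathcal T_p$ be obtained by subdividing each cell by its tensor Gauss–Lobatto grid of degree $p$. Let $\mathbf A$ be the Galerkin matrix of $V^p(\mathcal T)$ in the Lagrange basis at the nodes of $\mathcal T_p$. Then the conclusions of Theorem 1 hold for $\mathbf A$ and $\mathbf G(\mathcal T_p)$, where $N$ counts the nodes of $\mathcal T_p$. The constants are independent of $p$.*

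*(b) For meshes with triangles the same holds with equispaced subdivision, with constants that may depend on $p$.*

In (a) the degree may also vary. Assign a degree to each edge, equal on opposite edges of each cell. The same proof applies whenever the resulting Gauss–Lobatto submesh is uniformly admissible.

For the last theorem, let $\mathcal T_0,\dots,\mathcal T_J$ be $\kappa$-admissible meshes with flat cells. Assume that $S^1(\mathcal T_{\ell-1})\subset S^1(\mathcal T_\ell)$, and that each cell of $\mathcal T_\ell$ lies in a parent cell of $\mathcal T_{\ell-1}$. Let $h_K$ and $H_K$ be the lengths of the shortest and the longest side of $K^\circ$. We require:

- **(R1)** $h_{K'}\ge h_K/\kappa$ for every child $K'$ of $K$;
- **(R2)** a cell with $H_K>\kappa h_K$ is either kept, or is a parallelogram and is cut only by lines parallel to its long sides.

**Theorem 3.** *Assume (R1) and (R2). Let $\mathcal H$ be the set of distinct hat functions of $V^1(\mathcal T_0),\dots,V^1(\mathcal T_J)$. Then*
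$$c\,a(v,v)\le\sum_{\eta\in\mathcal H}\frac{a(v,\eta)^2}{a(\eta,\eta)}\le C\,a(v,v)\qquad\text{for all }v\in V^1(\mathcal T_J).$$
*The constants $c,C>0$ depend only on $\Gamma,s,a,\kappa$ and the shortest edge of $\mathcal T_0$.*

For shape-regular meshes, (R2) is void once $\kappa$ is large. For the bisection rules of [FFPS], (R1) holds, and a hat function changes exactly when its support shrinks. Thus $\mathcal H$ is exactly the family used there, and Theorem 3 contains their Theorem 1. Section 8 shows that (R2) cannot be omitted.

## 3. Geometry of admissible meshes

We use three standard properties of $\Gamma$.

- **(G1)** $|B(x,r)|\lesssim r^n$ for all $r>0$, and $|B(x,r)|\gtrsim r^n$ for $x\in\Gamma$ and $r\le1$.
- **(G2)** Any $x,y\in\Gamma$ are joined by a curve in $\Gamma$ of length $\lesssim|x-y|$.
- **(G3)** There is $\lambda\ge1$ with the following property. Let $x\in\Gamma$, $B=B(x,r)$ and $B'=B(x,\lambda r)$. Every $u\in\mathrm{Lip}_0$ satisfies
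$$\|u-c\|_B\lesssim r\|\nabla u\|_{B'}\tag{1}$$
for some constant $c$. If $n=2$, every cellwise constant function $g$ satisfies
$$\|g-c\|_B\lesssim\sum_{\text{edges }e}\operatorname{length}(e\cap B')\,|[g]_e|\tag{2}$$
for some constant $c$. Here $[g]_e$ is the jump across $e$, or the one-sided value if $e\subset\partial\Gamma$. In both inequalities one may take $c=0$ if $x\in\partial\Gamma$.

Inequality (2) is the Sobolev–Poincaré inequality for the planar embedding $BV\subset L^2$ [EG, Chapter 5]. Its constant does not depend on the mesh. At small scales, (G1)–(G3) follow by transfer to a chart. At large scales they follow from compactness and connectedness, with $\lambda$ so large that $B'=\Gamma$.

For $n=1$ we have $h_K=H_K\simeq|K|$. For $n=2$, conditions (M1) and (M2) have these elementary consequences:

- $|K|\simeq h_KH_K$;
- every side of $K^\circ$ has length $h_K$ or at least $H_K/2$;
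- two distinct vertices of $K$ have distance $\simeq h_K$ or $\simeq H_K$;
- the derivatives along the two sides at a largest angle of $K^\circ$ control the full gradient.

Also $K^\circ$ lies in a strip of width $h_K$. Hence, in both dimensions,
$$|K\cap B(x,r)|\lesssim r^{n-1}h_K.\tag{3}$$
Put $h_z=\min_{K\ni z}h_K$ and $H_z=\max_{K\ni z}H_K$. The length of an edge path is the sum of the Euclidean distances between consecutive nodes.

**Lemma 4.** *There are constants $L,C_0\ge1$ such that the following hold.*

*(a) Each node lies in at most $\kappa$ cells. If $z$ is a vertex of $K$, then $h_K\simeq h_z$, $H_K\simeq H_z$ and $|K|\simeq m_z$.*

*(b) If $|f(y)-f(z)|\le|y-z|$ for all edges $yz$, then $If$ is $L$-Lipschitz on $\Gamma$.*

*(c) Any two nodes $y,z$ are joined by an edge path of length at most $L|y-z|$. Every cell meeting $B(z,r)$ has a vertex in $B(z,Lr)$.*

*(d) $\delta_z\simeq h_z$, and $h_y\lesssim|y-z|$ for distinct nodes $y,z$.*

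*(e) Let $n=2$. If $h_y\le r\le H_y$, then some cell $K_y\ni y$ satisfies $|K_y\cap B(y,C_0r)|\gtrsim rh_y$. Consequently,*
$$\sum_{y\in\mathcal N\cap B(x,r),\ h_y\le r\le H_y}h_y\lesssim r.\tag{4}$$

*Proof.* (a) The bounds on the number of cells and on their measures follow from (M3). This settles $n=1$.

Let $n=2$. If the endpoints of an edge of $K$ have distance $l$, then $h_K\simeq\min(l,|K|/l)$ and $H_K\simeq\max(l,|K|/l)$. So cells sharing an edge have comparable $h$ and $H$. Since $\Gamma$ is a manifold, the cells at $z$ are connected through common edges.

(b) The derivatives of $(If)\circ F_K$ in the side directions are at most $\kappa$ in modulus. Hence $If$ is uniformly Lipschitz on each cell. It is continuous, so (G2) gives the claim.

(c) Apply (b) to the function $f(y)$ given by the length of a shortest edge path from $z$ to $y$. This gives $If(x)\le L|x-z|$ on $\Gamma$, which proves the first claim. For the second, note that $If(x)$ is a convex combination of the vertex values of any cell containing $x$, and that $f(y)\ge|y-z|$.

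(d) Clearly $\delta_z\gtrsim h_z$. By (b), $\eta_z$ is $L/\delta_z$-Lipschitz, so $B(z,\delta_z/(2L))\subset\omega_z$. Now (G1), (3) and (a) give $\delta_z^n\lesssim\delta_z^{n-1}h_z$. Finally, (c) gives $\delta_y\le L|y-z|$ for $y\ne z$.

(e) Let $K_y$ contain a shortest edge at $y$. In $K_y^\circ$, consider the triangle spanned at the vertex corresponding to $y$ by this side and by the fraction $r/H_y$ of the other side. Its diameter is $\lesssim r$ by (d). Its area is at least $(r/H_y)|K_y^\circ|/2\simeq rh_y$.

Each cell is chosen for at most four nodes. Summing these areas and using (G1) gives (4). ∎

By (d), the short dimension satisfies $h_y\lesssim h_z+|y-z|$. The long dimension satisfies the same bound, although arbitrarily many thin cells may lie between $y$ and $z$.

**Lemma 5.** *For all nodes $y,z$ we have $H_z\lesssim H_y+|y-z|$.*

*Proof.* For $n=1$ this follows from Lemma 4(d). Let $n=2$.

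*Step 1.* We show that there is a constant $D$ with the following property. If $b\in\mathcal N$ and $h_b\le r\le H_b/D$, then
$$\sum_{w\in S_b}h_w\gtrsim r,\quad\text{where}\quad S_b=\{w\in\mathcal N\cap B(b,4Lr):H_b/D\le H_w\le DH_b\}.\tag{5}$$

Choose an edge $bb'$ with $|b-b'|\simeq H_b$, and let $x$ be its parametric midpoint. The function $f=(4Lr-|\cdot-b|)_+$ is 1-Lipschitz, and $If(x)\ge2Lr$. By Lemma 4(b), $If>0$ on $B(x,r)$. Thus every cell $K$ meeting $B(x,r)$ has a vertex $w\in B(b,4Lr)$. In the same way it has a vertex $w'\in B(b',4Lr)$.

For large $D$ we have $|w-w'|\simeq H_b\ge Dr$, whereas $h_K\simeq h_w\lesssim r$. These constants do not depend on $D$. For large $D$ it follows that $|w-w'|\simeq H_K$. Hence $H_w\simeq H_b$, and $w\in S_b$ once $D$ is large enough.

These cells cover $B(x,r)$, and $r\le1$ if $D\ge\kappa$. By (G1) and (3),
$$r^2\lesssim r\sum_Kh_K\lesssim r\sum_{w\in S_b}h_w .$$
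This proves (5).

*Step 2.* Let $y\ne z$, and join them by a path as in Lemma 4(c). Choose $r\simeq H_y+|y-z|$ such that $r\ge H_y$, $r\ge L|y-z|$, and $r\ge h_b$ for all nodes $b$ on the path. Then choose $R\simeq r$ such that $R\ge5Lr$ and $R\ge h_w$ for all nodes $w\in B(z,5Lr)$. Both choices are possible by Lemma 4(d).

Along the path, $H_b$ passes from $H_z$ to $H_y\le R$ and changes by a bounded factor at each step. We can therefore select $\nu\ge c\log(H_z/R)-C$ nodes $b$ on the path whose values $H_b$ are at least $DR$ and differ pairwise by factors greater than $D^2$.

Their sets $S_b$ are disjoint and lie in $B(z,5Lr)$. They consist of nodes with $h_w\le R\le H_w$. By (5) and (4), $\nu r\lesssim R$. Hence $\nu\lesssim1$, and so $H_z\lesssim R$. ∎

## 4. A Poincaré inequality for nodal values

Let $v\in V^q$ and $\emptyset\ne P\subset\mathcal N$. Define
$$
v_P=\begin{cases}m(P)^{-1}\sum_{z\in P}m_zv(z),&P\cap\partial\Gamma=\emptyset,\\ 0,&\text{otherwise,}\end{cases}
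\qquad
\operatorname{osc}(v,P)^2=\sum_{z\in P}m_z|v(z)-v_P|^2 .
$$

**Lemma 6.** *There is a constant $C_1$ with the following property. Let $\operatorname{diam}P\le t$, and let $W$ be the union of all $\omega_y$ with $\operatorname{dist}(y,P)\le C_1t$. Then, for all $v\in V^q$ and $u\in\mathrm{Lip}_0$,*
$$\operatorname{osc}(v,P)^2\lesssim \mathcal E:=\|v-u\|_W^2+t^2\|\nabla u\|_W^2 .$$

The factor is $t^2$ even when $\operatorname{diam}W$ is much larger than $t$.

*Proof.* If $\#P=1$, the left side vanishes. Otherwise $h_z\lesssim t$ for all $z\in P$, by Lemma 4(d). Choose $z_0\in P$, on $\partial\Gamma$ if possible. It suffices to bound $\sum_{z\in P}m_z|v(z)-c|^2$ for some constant $c$, with $c=0$ if $z_0\in\partial\Gamma$.

Put $H=H_{z_0}$. Let $\Lambda$ be a large constant, which is fixed in Case 2.

**Case 1: $H\le\Lambda t$.** By Lemma 5, all $\omega_z$ with $z\in P$ lie in a ball $B=B(z_0,Ct)$. Equivalence of norms on the reference cell and (1) give
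$$\sum_{z\in P}m_z|v(z)-c|^2\lesssim\|v-c\|_B^2\lesssim\|v-u\|_B^2+t^2\|\nabla u\|_{B'}^2 .$$
By Lemma 4(c), $B'\subset W$ if $C_1$ is large.

**Case 2: $H>\Lambda t$.** For large $\Lambda$ this forces $n=2$. All implied constants in this case are independent of $\Lambda$.

*Step 1: the nearby cells are thin.* Choose $r\simeq t$ with $r\ge t$ and $r\ge h_z$ for all $z\in P$. Put $r_1=(C_0+1)r$ and
$$B=B(z_0,r_1),\qquad B'=B(z_0,\lambda r_1),\qquad S=\mathcal N\cap B(z_0,L\lambda r_1).$$
Let $\mathcal K$ be the set of cells with a vertex in $S$, and let $U$ be their union. By Lemma 4(c), $\mathcal K$ contains all cells meeting $B'$. Also $U\subset W$ for large $C_1$.

For $y\in S$, Lemma 4(d) gives $h_y\lesssim t$. Lemma 5 gives $H_y\lesssim H+t$ and $H\lesssim H_y+t$. For large $\Lambda$ it follows that
$$h_K\lesssim t\quad\text{and}\quad H_K\simeq H\qquad(K\in\mathcal K).$$
Applying (4) with a radius comparable to $t$, we get
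$$|U|\lesssim H\sum_{y\in S}h_y\lesssim tH.\tag{6}$$

For large $\Lambda$, each $K\in\mathcal K$ has exactly two long edges, of length $\simeq H$. They join two *ends* of diameter $\lesssim t$. An end is a short edge or, in a triangle, the vertex opposite the short edge.

One end contains a node of $S$ and lies within $O(t)$ of $z_0$. Call it the *near* end. The *far* end has distance $\gtrsim H$ from $z_0$, so it meets neither $S$ nor $B'$. In particular, two cells sharing a long edge agree on which of its endpoints is near. We now fix $\Lambda$ so that all these statements hold.

*Step 2: extrapolation to the near end.* Let $x_0(\xi)$ and $x_1(\xi)$, for $0\le\xi\le1$, parametrize the near and the far end of $K^\circ$ affinely. A vertex is parametrized by a constant. Orient them so that
$$\Psi_K(\theta,\xi)=F_K\bigl((1-\theta)x_0(\xi)+\theta x_1(\xi)\bigr)$$
traces the long edges for $\xi=0$ and $\xi=1$.

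On $[\frac14,\frac34]\times[0,1]$ the map $\Psi_K$ is injective, its Jacobian is $\simeq|K|$, and $|\partial_\xi\Psi_K|\lesssim h_K$. Moreover, $v\circ\Psi_K$ is a polynomial of degree at most $q$ in each variable.

Fix a bounded function $\psi$ supported in $[\frac14,\frac34]$ such that $\int\psi f=f(0)$ for all polynomials $f$ of degree at most $q$. Define
$$u_K(\xi)=\int_0^1\psi(\theta)\,u(\Psi_K(\theta,\xi))\,d\theta,\qquad g_K=\int_0^1u_K(\xi)\,d\xi,$$
$$\varepsilon_K=\frac1{|K|}\int_K|v-u|,\qquad \beta_K=\frac{h_K}{|K|}\int_K|\nabla u| .$$
A change of variables gives $\int_0^1|u_K'|\lesssim\beta_K$. Replacing $u$ by $v$ in the definition of $u_K(\xi)$ gives $v(\Psi_K(0,\xi))$. Therefore
$$\max_{\xi}|u_K(\xi)-g_K|\lesssim\beta_K,\qquad \int_0^1|u_K(\xi)-v(\Psi_K(0,\xi))|\,d\xi\lesssim\varepsilon_K.\tag{7}$$
These estimates have three consequences.

1. Suppose that $K,K'\in\mathcal K$ share a long edge. The corresponding endpoint values of $u_K$ and $u_{K'}$ coincide, so $|g_K-g_{K'}|\lesssim\beta_K+\beta_{K'}$. If a long edge of $K$ lies in $\partial\Gamma$, then $|g_K|\lesssim\beta_K$.

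2. Suppose that $K,K'\in\mathcal K$ share a near short edge. Comparison with the parametric mean of $v$ on that edge gives $|g_K-g_{K'}|\lesssim\varepsilon_K+\varepsilon_{K'}$. If the near short edge of $K$ lies in $\partial\Gamma$, then $|g_K|\lesssim\varepsilon_K$.

3. The function $v(\Psi_K(0,\cdot))-g_K$ is a polynomial of degree at most $q$, so its maximum is controlled by its $L^1$ norm. Hence $|v(z)-g_K|\lesssim\varepsilon_K+\beta_K$ at every near vertex $z$ of $K$.

*Step 3: comparison on the small ball.* Let $g=g_K$ on each $K\in\mathcal K$, and $g=0$ elsewhere. Far ends do not meet $B'$. A long edge meets $B'$ in length $\lesssim t$, and a short edge of $K$ has length $\lesssim h_K$. By (2), the first two consequences and (6),
$$
\|g-c\|_B\lesssim\sum_{K\in\mathcal K}(t\beta_K+h_K\varepsilon_K)
\lesssim\frac1H\int_U\bigl(t|\nabla u|+|v-u|\bigr)
\lesssim\Bigl(\frac tH\,\mathcal E\Bigr)^{1/2}.
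$$
Here $c=0$ if $z_0\in\partial\Gamma$.

For $z\in P$, take the cell $K_z$ of Lemma 4(e) with radius $r$. Then $|K_z\cap B|\gtrsim th_z\simeq(t/H)m_z$. Each cell is used at most four times, so
$$\sum_{z\in P}m_z|g_{K_z}-c|^2\lesssim\frac Ht\|g-c\|_B^2\lesssim\mathcal E .$$
Finally, the third consequence, Cauchy–Schwarz and $h_K\lesssim t$ give
$$\sum_{z\in P}m_z|v(z)-g_{K_z}|^2\lesssim\sum_{K\in\mathcal K}|K|(\varepsilon_K^2+\beta_K^2)\lesssim\mathcal E .$$
Adding the last two estimates proves the lemma. ∎

## 5. Multilevel splittings

Put $E(t,v)=\inf_{u\in\mathrm{Lip}_0}(\|v-u\|^2+t^2\|\nabla u\|^2)$. The K- and J-methods of interpolation [McL, Appendix B] give
$$\|v\|^2+\sum_{k\ge0}4^{ks}E(2^{-k},v)\lesssim\|v\|_s^2,\tag{8}$$
$$\Bigl\|\sum_{k\ge0}w_k\Bigr\|_s^2\lesssim\sum_{k\ge0}4^{ks}\bigl(\|w_k\|^2+4^{-k}\|\nabla w_k\|^2\bigr)\qquad(w_k\in H^1_0).\tag{9}$$

In this section, $(P_i,t_i)$ denotes any finite family of nonempty node sets $P_i$ and scales $t_i\in(0,1]$. We say that $i$ has *order* $k$ if $2^{-k-1}<t_i\le2^{-k}$. The family is **$M$-sparse** if $\operatorname{diam}P_i\le Mt_i$ for all $i$, and each node lies in $P_i$ for at most $M$ indices of each order. Put
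$$\gamma_i=t_i^{-2s}m(P_i).$$

**Lemma 7.** *Let $(P_i,t_i)$ be $M$-sparse.*

*(a) Every $v\in V^q$ satisfies $\sum_it_i^{-2s}\operatorname{osc}(v,P_i)^2\lesssim\|v\|_s^2$.*

*(b) Let $\varphi_i\in V^1$ vanish at all nodes outside $P_i$, with $|\varphi_i|\le1$ and $|\nabla\varphi_i|\le M/t_i$. Given real numbers $c_i$, let $w_k$ be the sum of the terms $c_i\varphi_i$ of order $k$. Then*
$$\Bigl\|\sum_ic_i\varphi_i\Bigr\|_s^2\lesssim\sum_k4^{ks}\bigl(\|w_k\|^2+4^{-k}\|\nabla w_k\|^2\bigr)\lesssim\sum_i\gamma_ic_i^2 .$$

*Proof.* (a) Fix $k$ and put $t=2^{-k}$. Each $P_i$ of order $k$ lies in one of the sets
$$Q_x=\{z\in\mathcal N:|z-x|\le(M+1)t\},\qquad x\in t\mathbb Z^d .$$
If $P\subset Q$, then $\operatorname{osc}(v,P)^2\le\sum_{z\in P}m_z|v(z)-v_Q|^2$. Indeed, either $v_P$ is the minimizing constant, or $v_P=v_Q=0$. Hence
$$\sum_{i\text{ of order }k}\operatorname{osc}(v,P_i)^2\le M\sum_{x:\,Q_x\ne\emptyset}\operatorname{osc}(v,Q_x)^2 .$$
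Apply Lemma 6 to each $Q_x$ with the same $u$. Each cell belongs to boundedly many of the resulting sets $W$, because each of its vertices is within $O(t)$ of boundedly many lattice points. So the right side is $\lesssim E(t,v)$. Now use (8).

(b) At most $4M$ functions of a given order are nonzero on any cell. Also $|\operatorname{supp}\varphi_i|\le m(P_i)$. This gives the second inequality, and (9) gives the first. ∎

A **hierarchy** consists of finite index sets $\mathcal I_0,\dots,\mathcal I_J$, scales $t_i$, and nonzero functions $0\le\varphi_i\in S^1(\mathcal T)$. An index may belong to several consecutive levels. With $P_i=\{z\in\mathcal N:\varphi_i(z)>0\}$, we require the following.

- **(H1)** The family $(P_i,t_i)$, indexed by $\bigcup_\ell\mathcal I_\ell$, is $M$-sparse, and $|\nabla\varphi_i|\le M/t_i$.
- **(H2)** On every level, $\sum_{i\in\mathcal I_\ell}\varphi_i=1$. For $j\in\mathcal I_{\ell-1}$ we have $\varphi_j=\sum_{i\in\mathcal I_\ell}\alpha^\ell_{ji}\varphi_i$, where $\alpha^\ell_{ji}\ge0$ and $\sum_j\alpha^\ell_{ji}=1$. If $i$ belongs to both levels, then $\alpha^\ell_{ii}=1$. If $\alpha^\ell_{ji}>0$, then $1/M\le t_i/t_j\le M$.
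- **(H3)** $t_i\ge1/M$ for $i\in\mathcal I_0$, and $\#P_i=1$ for $i\in\mathcal I_J$.

Call $i$ *interior* if $P_i\cap\partial\Gamma=\emptyset$, that is, if $\varphi_i\in V^1$.

**Lemma 8.** *Given a hierarchy and $v\in V^q$, there are coefficients $c_i$ such that*
$$Iv=\sum_{i\text{ interior}}c_i\varphi_i,\qquad\sum_i\gamma_ic_i^2\lesssim\|v\|_s^2 .$$

*Proof.* Put $v_\ell=\sum_{i\in\mathcal I_\ell}v_{P_i}\varphi_i$. Then $v_J=Iv$ by (H2) and (H3).

For $i\in\mathcal I_0$ put $c_i=v_{P_i}$. These coefficients vanish unless $i$ is interior, and
$$\sum_{i\in\mathcal I_0}\gamma_ic_i^2\lesssim\sum_zm_zv(z)^2\lesssim\|v\|^2 .$$

For $\ell\ge1$, (H2) gives
$$v_\ell-v_{\ell-1}=\sum_{i\in\mathcal I_\ell\setminus\mathcal I_{\ell-1}}c_i\varphi_i,\qquad c_i=\sum_j\alpha^\ell_{ji}(v_{P_i}-v_{P_j}).$$
Each index thus receives exactly one coefficient. Call $j$ a parent of $i$ if $\alpha^\ell_{ji}>0$ in this formula. Then $P_i\subset P_j$.

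If $i$ is not interior, neither are its parents, and $c_i=0$. If $i$ is interior, Jensen's inequality gives
$$m(P_i)c_i^2\le\sum_{j\text{ parent of }i}\ \sum_{z\in P_i}m_z|v(z)-v_{P_j}|^2 .$$
For fixed $j$, all such $i$ have $t_i\simeq t_j$. By sparseness, each node lies in boundedly many of their sets $P_i$. Hence
$$\sum_{i\notin\mathcal I_0}\gamma_ic_i^2\lesssim\sum_jt_j^{-2s}\operatorname{osc}(v,P_j)^2 .$$
Lemma 7(a) finishes the proof. ∎

We also recall the additive Schwarz identity. If vectors $\mathbf b_i$ span the whole space, $\gamma_i>0$, and $\mathbf G=\sum_i\gamma_i^{-1}\mathbf b_i\mathbf b_i^{\mathsf T}$, then $\mathbf G$ is positive definite and
$$\mathbf x^{\mathsf T}\mathbf G^{-1}\mathbf x=\min\Bigl\{\sum_i\gamma_ic_i^2:\ \sum_ic_i\mathbf b_i=\mathbf x\Bigr\}.\tag{10}$$
The minimum is attained at $c_i=\gamma_i^{-1}\mathbf b_i^{\mathsf T}\mathbf G^{-1}\mathbf x$.

## 6. Proof of Theorem 1

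**The Cartesian hierarchy.** Let $\mathcal I_k$ consist of the indices $i=(k,x)$ with $P_i\ne\emptyset$, and put $\varphi_i=I\Phi_i$. Choose $J$ so large that no index of level at least $J$ is active.

Each node lies in at most $2^d$ sets $P_i$ per level, and $\operatorname{diam}P_i\le2\sqrt d\,t_i$. Lemma 4(b) gives $|\nabla\varphi_i|\lesssim1/t_i$. The functions $\Phi_i$ of each level form a partition of unity, and
$$\Phi_j=\sum_{x\in2^{-k}\mathbb Z^d}\Phi_j(x)\,\Phi_{(k,x)}\qquad\text{for $j$ of level }k-1.\tag{11}$$
Thus (H1)–(H3) hold.

**The eigenvalue bounds.** The matrix $\mathbf G$ is built from the active interior functions $\varphi_i$, with weights $\gamma_i$, and from the interior hats $\eta_z$, with weights $\gamma_z=\delta_z^{-2s}m_z$. Assign to $\eta_z$ the set $\{z\}$ and the scale $\delta_z$. Then Lemma 7(b) applies to the combined family. So every representation of $v\in V^1$ in this family has cost $\gtrsim\|v\|_s^2$ in (10).

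Conversely, take the representation of Lemma 8. The inactive terms with $P_i=\{z\}$ add up to $c_z\eta_z$, where $c_z=\sum_{P_i=\{z\}}c_i\Phi_i(z)$. Each such $\Phi_i$ vanishes at a node at distance $\delta_z$ from $z$. Hence $\Phi_i(z)\lesssim\min(1,\delta_z/t_i)$. Since $0<s<1$,
$$\sum_{P_i=\{z\}}t_i^{2s}\Phi_i(z)^2\lesssim\sum_{k\ge0}4^{-ks}\min(1,2^k\delta_z)^2\lesssim\delta_z^{2s}.$$
Cauchy–Schwarz now gives $\gamma_zc_z^2\lesssim\sum_{P_i=\{z\}}\gamma_ic_i^2$. So $v$ has a representation of cost $\lesssim\|v\|_s^2$.

By (10), $\mathbf x^{\mathsf T}\mathbf G^{-1}\mathbf x\simeq\mathbf x^{\mathsf T}\mathbf A\mathbf x$ for all $\mathbf x$. This proves the eigenvalue bounds.

**The number of active indices.** Let $i=(k,x)$ be active, $t=t_i$ and $z\in P_i$. Then $h_z\lesssim t$. Each cell meeting $B(z,t)$ has a vertex $y\in B(z,Lt)$, and $h_y\lesssim t$. These cells cover $B(z,t)$, so (G1) and (3) give
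$$1\lesssim\sum_{y\in\mathcal N:\ |y-x|\le Ct,\ h_y\le Ct}\frac{h_y}t .$$
Each $y$ occurs for boundedly many $x$ on each level. Summing over all active indices gives
$$\#\{i\text{ active}\}\lesssim\sum_{y\in\mathcal N}\ \sum_{k:\,2^kh_y\le C}2^kh_y\lesssim N .$$

**The cost.** Extend a given vector $\mathbf r$ by zero to the boundary nodes. We need $r_j=\sum_z\Phi_j(z)\mathbf r_z$ for all active $j$. By (11), $r_j$ is a combination of $3^d$ numbers $r_i$ of the next level. If $i$ is inactive, then $r_i$ is zero or a single product $\Phi_i(z)\mathbf r_z$.

Thus one sweep from fine to coarse computes all $r_j$, with $O(1)$ work and storage per active index. Multiply $r_j$ by $\gamma_j^{-1}$ if $j$ is interior, and by zero otherwise. Then apply the transposed sweep and add the diagonal term. This computes $\mathbf G\mathbf r$ in $O(N)$ operations. ∎

The sets $P_i$ and the weights can be computed level by level, at a one-time cost of $O(N\log(2/\min_z\delta_z))$. No entry of $\mathbf A$ is needed.

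## 7. Proof of Theorem 2

Let $\iota$ be piecewise linear interpolation at the $p+1$ Gauss–Lobatto points in $[-1,1]$. These points are symmetric about $0$. We use three known facts, all with absolute constants.

- **(L1)** Adjacent Gauss–Lobatto intervals have comparable lengths [BCD, Property 2].
- **(L2)** An interval containing $x$ has length $\lesssim p^{-1}\sqrt{1-x^2}+p^{-2}$. This follows from the $O(1/p)$ angular spacing of the Legendre zeros [Sz, §6.21] and interlacing.
- **(L3)** For polynomials $f$ of degree at most $p$, we have $\|\iota f\|\simeq\|f\|$ and $\|(\iota f)'\|\simeq\|f'\|$ in $L^2(-1,1)$ [Ca].

The next lemma is in the spirit of the interpolation results for polynomial spaces in [BDM]. We do not require the operator to have discrete range. This allows it to be bounded in $L^2$ and still preserve endpoint values.

**Lemma 9.** *There is a linear operator $\sigma$ on $L^2(-1,1)$ such that, uniformly in $p$,*
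$$\|\sigma f\|\lesssim\|f\|\quad(f\in L^2),\qquad\|(\sigma f)'\|\lesssim\|f'\|\quad(f\in H^1).$$
*It commutes with reflection and equals $\iota$ on polynomials of degree at most $p$. The operator $\mathrm{id}-\sigma$ has finite rank, and its range consists of Lipschitz functions vanishing at $\pm1$.*

*Proof.* Let $\mathcal L_j$ be the Legendre polynomials, and put $\mu_j=\min\{1,(2-j/p)_+\}$. For $f=\sum_jf_j\mathcal L_j$, define the de la Vallée Poussin mean $\Pi f=\sum_j\mu_jf_j\mathcal L_j$. Set
$$\sigma f=f-(\Pi f-\iota\Pi f).$$
All claims except the two bounds are immediate.

The polynomial $g=\Pi f$ has degree at most $2p$, and $\|g\|\le\|f\|$. By (L2) and the $L^2$ inequalities of Bernstein and Markov,
$$\|g-\iota g\|\lesssim p^{-1}\|\sqrt{1-x^2}\,g'\|+p^{-2}\|g'\|\lesssim\|g\| .$$
This gives the first bound.

Since $\|(\iota g)'\|\le\|g'\|$, it remains to show $\|g'\|\lesssim\|f'\|$. By density we may assume that $f$ is a polynomial. Then
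$$f'=\sum_j(2j+1)b_j\mathcal L_j,\qquad b_j=f_{j+1}+f_{j+3}+\cdots,\qquad\|f'\|^2=2\sum_j(2j+1)b_j^2 .$$
By summation by parts, the corresponding coefficients of $g$ are
$$\tilde b_j=\mu_{j+1}b_j+\sum_{i=j+2,\,j+4,\dots}(\mu_{i+1}-\mu_{i-1})b_i .$$
The last sum has modulus at most $\frac2p\sum_{i=p}^{2p}|b_i|\lesssim\|f'\|/p$, by Cauchy–Schwarz. Moreover, $\tilde b_j=0$ for $j\ge2p$, and $\sum_{j<2p}(2j+1)=4p^2$. Hence $\|g'\|\lesssim\|f'\|$. ∎

*Proof of Theorem 2(a).* The mesh $\mathcal T_p$ is conforming by symmetry of the points, and it inherits (M1) and (M2). By (L1) and symmetry, it satisfies (M3) with a constant independent of $p$.

Nodal interpolation $I:V^p(\mathcal T)\to V^1(\mathcal T_p)$ is a bijection that preserves coefficient vectors. By Theorem 1, it suffices to prove
$$\|Iv\|_s\simeq\|v\|_s\qquad(v\in V^p(\mathcal T)).\tag{12}$$
We write the proof for $n=2$. For $n=1$, omit one tensor factor.

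Let $\hat u$ be the pullback of $u|_K$ to $[-1,1]^2$, and let $l_1,l_2$ be the side lengths of $K^\circ$. By (M1) and (M2),
$$\|u\|_K^2\simeq|K|\,\|\hat u\|^2,\qquad\|\nabla u\|_K^2\simeq|K|\bigl(l_1^{-2}\|\partial_1\hat u\|^2+l_2^{-2}\|\partial_2\hat u\|^2\bigr).\tag{13}$$

Define $\Sigma u$ by applying $\sigma\otimes\sigma$ to $\hat u$ on each cell. This tensor product is bounded in $L^2$ and in each seminorm $\|\partial_\nu\cdot\|$ separately.

For $u\in\mathrm{Lip}_0$, the function $\Sigma u$ is Lipschitz on each cell. Its trace on an edge is $\sigma$ applied to the trace of $u$, and its vertex values are those of $u$. Hence $\Sigma u\in\mathrm{Lip}_0$.

By (13) and density, $\Sigma$ is uniformly bounded on $L^2$ and on $H_0^1$. By interpolation it is bounded in $\|\cdot\|_s$. Since $\Sigma v=Iv$ for $v\in V^p(\mathcal T)$, we obtain $\|Iv\|_s\lesssim\|v\|_s$.

For the converse, apply Lemmas 8 and 7(b) to $Iv$ and the Cartesian hierarchy of $\mathcal T_p$, with $q=1$. They give $Iv=\sum_kw_k$ with $w_k\in V^1(\mathcal T_p)$ and
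$$\sum_k4^{ks}\bigl(\|w_k\|^2+4^{-k}\|\nabla w_k\|^2\bigr)\lesssim\|Iv\|_s^2 .$$
By (L3), tensorization and (13),
$$\|I^{-1}w\|\lesssim\|w\|,\qquad\|\nabla I^{-1}w\|\lesssim\|\nabla w\|\qquad(w\in V^1(\mathcal T_p)).\tag{14}$$
Applying (9) to $v=\sum_kI^{-1}w_k$ completes the proof of (12). ∎

*Proof of Theorem 2(b).* Constants may now depend on $p$. The equispaced submesh is admissible, and $V^p(\mathcal T)\subset V^p(\mathcal T_p)$. Lemma 8 with $q=p$ and Lemma 7(b) give $\|Iv\|_s\lesssim\|v\|_s$.

For the converse it again suffices to prove (14). The $L^2$ bound follows from equivalence of norms on the reference cell.

Let $\tau$ be a side direction of the reference cell, and suppose that $\partial_\tau w=0$. Then the nodal values of $w$ are constant on each of the $p+1$ lattice lines parallel to $\tau$. They are interpolated by a polynomial of degree at most $p$ in the transversal coordinate alone. Hence $\partial_\tau I^{-1}w=0$.

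By finite dimensionality, $\|\partial_\tau I^{-1}w\|\lesssim\|\partial_\tau w\|$ for all $w$. This estimate is invariant under affine maps. Using it for the two sides at a largest angle of $K^\circ$ proves (14). ∎

## 8. Proof of Theorem 3

We apply Section 5 to $\mathcal T=\mathcal T_J$. Let $\mathcal I_\ell$ be the set of all hat functions $\eta_z^\ell$ of $\mathcal T_\ell$, including those at boundary nodes. Equal functions count as the same index.

Put $t_\eta=1/\|\nabla\eta\|_{L^\infty}$. If $\eta=\eta_z^\ell$, then Lemma 4 on $\mathcal T_\ell$ gives $\delta_z/L\le t_\eta\le\delta_z$. Hence
$$t_\eta\simeq h_K\qquad\text{for every }K\in\mathcal T_\ell\text{ containing }z.\tag{15}$$

**Conditions (H2) and (H3).** We have $\eta_y^{\ell-1}=\sum_z\eta_y^{\ell-1}(z)\eta_z^\ell$, and these coefficients have the required properties. In particular, $\eta_z^\ell$ is pointwise nonincreasing in $\ell$, so each function occurs on consecutive levels.

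If $\eta_y^{\ell-1}(z)>0$, then a cell $K'\in\mathcal T_\ell$ at $z$ has a parent $K$ with vertex $y$. We have $h_{K'}\gtrsim h_K$ by (R1). We also have $h_{K'}\lesssim h_K$, because $h_K$ is comparable to the inradius of $K$. By (15), the two scales are comparable. Condition (H3) holds with $M$ depending on the shortest edge of $\mathcal T_0$.

**The diameter bound in (H1).** Let $\eta=\eta_z^\ell$, and let $y\ne z$ be a node of $\mathcal T_J$ with $\eta(y)>0$. Then $y$ lies in a cell $K\in\mathcal T_\ell$ with vertex $z$.

If $H_K\le\kappa h_K$, then $|y-z|\lesssim h_K$. Otherwise, by (R2), $K$ is a parallelogram and all later nodes in $K$ lie on its two short sides. Since $\eta(y)>0$, the node $y$ lies on the short side containing $z$. In both cases $|y-z|\lesssim t_\eta$.

**The overlap bound in (H1).** A proper child $K'$ of $K$ touches a sibling, whose measure is at least $|K'|/\kappa$ by (M3). Therefore
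$$|K'|\le\vartheta|K|,\qquad\vartheta=\frac{\kappa}{\kappa+1}<1.\tag{16}$$

Fix a node $y$ of $\mathcal T_J$ and an order $k$. Choose cells $K_0\supset\dots\supset K_J\ni y$ with $K_\ell\in\mathcal T_\ell$. If $\eta_z^\ell(y)>0$, then $z$ is a vertex of $K_\ell$. Call $\ell$ *relevant* if some such $\eta_z^\ell$ has order $k$, and let $\ell_0$ be the first relevant level.

On relevant levels, $h_{K_\ell}\simeq2^{-k}$ by (15). We claim that also $|K_\ell|\simeq|K_{\ell_0}|$. If $H_{K_{\ell_0}}\le\kappa h_{K_{\ell_0}}$, then both measures are $\simeq2^{-kn}$. Otherwise $H_{K_\ell}=H_{K_{\ell_0}}$ by (R2), and the claim follows again. By (16), only boundedly many distinct cells $K_\ell$ occur on relevant levels. Hence only boundedly many vertices $z$ occur.

Fix such a vertex $z$, and put
$$Z_\ell=\sum_{K\in\mathcal T_\ell,\ K\ni z}|K|^2 .$$
This quantity is nonincreasing in $\ell$. Whenever $\eta_z^\ell$ changes, some cell at $z$ is refined. By (16) and (M3), $Z_\ell$ is then multiplied by at most $1-(1-\vartheta)/\kappa^2$.

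On relevant levels where $z$ is a vertex of $K_\ell$, we have $Z_\ell\simeq|K_{\ell_0}|^2$. So only boundedly many distinct functions $\eta_z^\ell$ occur on these levels. This proves (H1).

**The weights.** Let $\eta=\eta_z^\ell\in\mathcal H$. The cells of $\mathcal T_J$ with a vertex in $P_\eta$ are exactly those contained in $\operatorname{supp}\eta$. Hence $m(P_\eta)\simeq|\operatorname{supp}\eta|$.

Now apply Lemma 7 on the mesh $\mathcal T_\ell$. Use part (b) for the single function $\eta$. Use part (a) for $v=\eta$ and the single set consisting of the endpoints of a shortest edge at $z$, with scale $\delta_z$. The squared oscillation of $\eta$ on this set is $\gtrsim|\operatorname{supp}\eta|$. We obtain
$$a(\eta,\eta)\simeq t_\eta^{-2s}|\operatorname{supp}\eta|\simeq\gamma_\eta.\tag{17}$$

Let $\boldsymbol\eta$ be the coefficient vector of $\eta$ on $\mathcal T_J$, and put $\mathbf G_{\mathcal H}=\sum_{\eta\in\mathcal H}a(\eta,\eta)^{-1}\boldsymbol\eta\boldsymbol\eta^{\mathsf T}$. By Lemmas 7(b) and 8, together with (10) and (17), the matrices $\mathbf G_{\mathcal H}^{-1}$ and $\mathbf A$ are spectrally equivalent. Hence $\mathbf x^{\mathsf T}\mathbf A\mathbf G_{\mathcal H}\mathbf A\mathbf x\simeq\mathbf x^{\mathsf T}\mathbf A\mathbf x$, which is the assertion. ∎

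**Condition (R2) cannot be omitted.** Let $s=1/2$, and let $\Gamma$ be a square screen with an initial $2\times2$ grid. Halve all cells $k$ times in the first direction, and then $k$ times in the second. These meshes are uniformly admissible and satisfy (R1).

Fix $w(x)=f(x_1)g(x_2)\ne0$. Here $f$ is the central hat on two equal intervals. The function $g$ is continuous and piecewise linear on four equal intervals, vanishes at both ends, and is odd about the centre. Let $\mathbf r$ be the load vector of $w$.

The interior hats of levels $0,\dots,k$ are $L^2$-orthogonal to $w$. On each later level the cells have size $h\times H$, with $2^{-k}\simeq h\le H$. Such a level has $O(1/(hH))$ hats, each with $|\int w\eta|\lesssim hH$. The first equivalence in (17) uses only admissibility and gives $a(\eta,\eta)\simeq H$. Hence
$$\mathbf r^{\mathsf T}\mathbf G_{\mathcal H}\mathbf r\lesssim k2^{-k},\qquad \mathbf r^{\mathsf T}\mathbf A^{-1}\mathbf r\ge\frac{\|w\|^4}{a(w,w)}\gtrsim1 .$$
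Also $\lambda_{\max}(\mathbf G_{\mathcal H}\mathbf A)\ge1$, since this matrix is a sum of $\mathbf A$-orthogonal projections. Its condition number is therefore $\gtrsim2^k/k$.

So the preconditioner of [FFPS] can fail on anisotropic hierarchies. The preconditioner of Theorem 1 depends only on the final mesh and is unaffected by the order of refinement.

**Scope.** We do not claim uniformity as $s\to0$ or $s\to1$, or robustness in $p$ on triangles. The cost bounds concern the preconditioner, not multiplication by the dense Galerkin matrix.

## References

- [AM] M. Ainsworth, W. McLean, Multilevel diagonal scaling preconditioners for boundary element equations on locally refined meshes, *Numer. Math.* 93 (2003).
- [Ap] T. Apel, *Anisotropic Finite Elements: Local Estimates and Applications*, Teubner, 1999.
- [BA] I. Babuška, A. K. Aziz, On the angle condition in the finite element method, *SIAM J. Numer. Anal.* 13 (1976).
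- [BCD] K. Brix, C. Canuto, W. Dahmen, Legendre–Gauss–Lobatto grids and associated nested dyadic grids, arXiv:1311.0028.
- [BDM] C. Bernardi, M. Dauge, Y. Maday, *Polynomials in the Sobolev World*, preprint, 2007.
- [BNWX] J. P. Borthagaray, R. H. Nochetto, S. Wu, J. Xu, Robust BPX preconditioner for fractional Laplacians on bounded Lipschitz domains, arXiv:2103.12891.
- [BPX] J. H. Bramble, J. E. Pasciak, J. Xu, Parallel multilevel preconditioners, *Math. Comp.* 55 (1990).
- [BY] F. Bornemann, H. Yserentant, A basic norm equivalence for the theory of multilevel methods, *Numer. Math.* 64 (1993).
- [Ca] C. Canuto, Stabilization of spectral methods by finite element bubble functions, *Comput. Methods Appl. Mech. Engrg.* 116 (1994).
- [EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
- [FFPS] M. Feischl, T. Führer, D. Praetorius, E. P. Stephan, Efficient additive Schwarz preconditioning for hypersingular integral equations on locally refined triangulations, arXiv:1309.2822; revised version in *Calcolo* 54 (2017).
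- [FHMP] M. Faustmann, P. Hilbert, A. Miraçi, D. Praetorius, Robust multigrid on adaptive meshes for the integral fractional Laplacian, arXiv:2611.06577.
- [FMP] M. Faustmann, J. M. Melenk, M. Parvizi, On the stability of Scott–Zhang type operators and application to multilevel preconditioning in fractional diffusion, *ESAIM Math. Model. Numer. Anal.* 55 (2021).
- [FMPR] T. Führer, J. M. Melenk, D. Praetorius, A. Rieder, Optimal additive Schwarz methods for the $hp$-BEM: the hypersingular integral operator in 3D on locally refined meshes, arXiv:1412.2024.
- [GM] I. G. Graham, W. McLean, Anisotropic mesh refinement: the conditioning of Galerkin boundary element matrices and simple preconditioners, *SIAM J. Numer. Anal.* 44 (2006).
- [GO] M. Griebel, P. Oswald, Tensor product type subspace splittings and multilevel iterative methods for anisotropic problems, *Adv. Comput. Math.* 4 (1995).
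- [GWX] L. Grasedyck, L. Wang, J. Xu, A nearly optimal multigrid method for general unstructured grids, arXiv:1410.2153.
- [HMS] N. Heuer, M. Maischak, E. P. Stephan, Exponential convergence of the $hp$-version for the boundary element method on open surfaces, *Numer. Math.* 83 (1999).
- [KMR] M. Karkulik, J. M. Melenk, A. Rieder, Stable decompositions of $hp$-BEM spaces and an optimal Schwarz preconditioner for the hypersingular integral operator in 3D, arXiv:1811.11097.
- [McL] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
- [SV] R. Stevenson, R. van Venetië, Uniform preconditioners for problems of positive order, arXiv:1906.09164.
- [Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
- [vPS] T. von Petersdorff, E. P. Stephan, Regularity of mixed boundary value problems in $\mathbb R^3$ and boundary element methods on graded meshes, *Math. Methods Appl. Sci.* 12 (1990).
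- [X] J. Xu, The auxiliary space method and optimal multigrid preconditioning techniques for unstructured grids, *Computing* 56 (1996).
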